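# Strictification Is Admissible in Univalent Foundations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Set-based category theory relies on strictness. The objects of a category form a set, and a weak structure such as a pseudo double category may be replaced by a strict one. Neither device is available in univalent foundations, where the objects of a category form a higher type that need not be covered by any set.

We prove that both devices may nevertheless be used. In univalent type theory with propositional resizing and truncated types, it is admissible to assume that a given type is covered by a set with decidable equality in a larger universe. Hence a statement about univalent categories, bicategories or double categories is provable as soon as it is provable for those presented by a strict, set-based one. The statement may have any logical complexity, and it may ask for a construction.

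The result comes from a theorem about higher topoi. Every elementary ∞-topos of truncated objects embeds fully faithfully and logically into one in which every object is covered by a set, and thereby embeds into the stacks on an elementary 1-topos.

## 1 Introduction

A double category has objects, vertical morphisms, horizontal morphisms and squares. In examples such as spans and profunctors, horizontal composition is associative only up to isomorphism. This causes little trouble in set-based mathematics, because every such double category is equivalent to a strict one [GP99]. One proves a theorem in the strict case, comparing objects and morphisms for equality where convenient, and then transports it along the equivalence.

In univalent foundations one works instead with univalent structures. Van der Weide, Rasekh, Ahrens and North [WRAN23] define univalent double categories and prove that equivalent ones are equal. Every statement about them is therefore invariant under equivalence. This raises the converse question: *do the invariant theorems of set-based category theory hold for univalent structures?* The obvious route is closed. One cannot prove that a univalent double category is presented by a strict one, or even that some set surjects onto its objects (Proposition 2.4).

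Our main result is that one may assume so anyway. Suppose that the context $\Gamma$ and the truncated types $X$ and $P$ mention only the universes up to level $k$, and let $\mathcal U^{k+1}_0$ be the next universe of sets. Then the following rule is admissible in the theory described in Section 1.1 (Theorem 6.1):

$$\frac{\Gamma,\ S:\mathcal U^{k+1}_0,\ d:\mathsf{isDecEq}(S),\ p:S\to X,\ e:\mathsf{isSurj}(p)\ \vdash\ t:P}{\Gamma\ \vdash\ t':P}$$

The type $P$ need not be a proposition, and it may quantify over functors, presheaves and other categories. It follows that a statement is provable for all univalent double categories exactly when it is provable for those with a strict presentation in a larger universe (Theorem 6.2).

Since a cover cannot be chosen, we adjoin one generically. We consider finite collections of *names*, each labelled by an element of $X$. The names form a set even when the labels form a higher type. In the sheaves on these collections, the names cover $X$, while the old types acquire no new elements, functions or subtypes.

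The difficulty is to carry this out over the syntax of type theory, which has no infinite limits or colimits. We isolate a class of *tame* presheaves and build the extension in layers: dependent products, then propositions and natural numbers, then universes. At each layer, truncation turns an infinite limit into a finite one. Iterating the construction gives the embedding into stacks (Theorem 8.2).

### 1.1 Truncated Univalent Foundations

We start from Martin-Löf type theory with $1$, $\Sigma$, identity types and extensional $\Pi$-types, as in [KL18]. The theory $\mathsf T$ adds the following constants.

- A set $\mathbb N$ with zero and successor, and a type $\Omega$ with a univalent family of propositions over it.
- For all numerals $i,n\ge 0$, a type $\mathcal U^i_n$ with a univalent family of $n$-types over it. A type is **$i$-small** if it is equivalent to a member of some $\mathcal U^i_n$.
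- For each $i$, the following axioms, with one instance for each choice of truncation levels.
  - The types $1$, $\mathbb N$, $\Omega$ and the members of $\Omega$ are $i$-small. If $i>0$, so are the $\mathcal U^{i-1}_n$ and their members.
  - The $i$-small types are closed under $\Sigma$, $\Pi$ and identity types.
  - Up to equivalence, an $i$-small $n$-type is a member of $\mathcal U^i_n$, and an $i$-small proposition is a member of $\Omega$.
  - $\mathbb N$ satisfies induction for $i$-small families, with propositional computation rules.

Let $\mathsf T_k$ be the subtheory that keeps only $i\le k$. A context or type has **level $k$** if it is formed in $\mathsf T_k$. By induction on types, a type of level $k$ is $(k+1)$-small. In particular, every type is an $n$-type for some numeral $n$. Existential quantifiers, surjections and set quotients are defined from $\Omega$ as usual.

Interpreting $\mathcal U^i_n$ as the $n$-types in the universe of index $i+1$ shows that every theorem of $\mathsf T$ is a theorem of homotopy type theory with propositional resizing [HoTT13].

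### 1.2 Related Work

Univalence principles are known for categories [AKS15], bicategories [AFMVW21], double categories [WRAN23] and general structures of finite height [ANST21]. The set-based and univalent versions of double categories are developed side by side in [RWAN24]. These works show that univalent statements are invariant. They do not transfer theorems from the set-based versions.

Freyd [Fre76], Blanc [Bla78] and Makkai [Mak95] characterize the invariant first-order statements, and Makkai proves completeness theorems for them. Our result concerns higher-order statements and proofs with universes. The conservativity of two-level type theory [ACKS23] also permits strict reasoning, but its outer layer has its own natural numbers and propositions. Our extension has the same ones as the original theory.

The idea of adjoining a decidable cover symmetrically is due to Freyd. He used it to embed every Grothendieck 1-topos logically into one that is localic over a permutation model [Fre87; Joh02, C5.4]. Our site is a labelled version of the site of the Schanuel topos, that is, of nominal sets [Pit13]. We add two things: the cover is a set even when the covered object is a higher type, and the construction works over an elementary higher topos, including its universes. That sets can fail to cover is well known [nLab]. We know of no earlier conservativity theorem for this principle.

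### 1.3 Scope

The proofs below have not been formalized. Theorems 5.9 and 8.2 use only standard higher category theory. The passage to syntax uses the internal language theorem for locally cartesian closed ∞-categories, which we quote as Theorem 3.4.

The proof that uses the cover must be carried out in $\mathsf T$. It may not use untruncated types, or the axiom of choice for the new sets. Any hypothesis of level $k$, such as excluded middle, may be placed in $\Gamma$.

### 1.4 Synopsis

Section 2 reduces strictification to the existence of covers. Section 3 recalls the background on higher topoi. Section 4 introduces tame presheaves, and Section 5 uses them to adjoin a cover. Section 6 proves the admissibility theorems, and Section 7 gives examples. Section 8 proves the embedding into stacks.

## 2 Strict Presentations

In this section we explain why strictification comes down to covering types by sets, and why such covers cannot be constructed.

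We use the double categories of [WRAN23]. They have a vertical category, types $x\nrightarrow y$ of horizontal morphisms, and sets of squares. Horizontal composition $\odot$ has invertible unitors and associators satisfying the triangle and pentagon laws. In a univalent double category, the objects and the horizontal morphisms form 1-types. So the univalent double categories with $k$-small components form a type of level $k$.

**Definition 2.1.** A **cover** of a type $X$ is a set $S$ with decidable equality together with a surjection $p:S\to X$.

**Definition 2.2.** A **strict presentation** of a double category $\mathbb D$ is a strong double functor $E:\mathbb S\to\mathbb D$ such that

1. the objects and the horizontal morphisms of $\mathbb S$ form sets with decidable equality;
2. the unitors and associators of $\mathbb S$ are identities;
3. $E$ is surjective on objects, and essentially surjective on the horizontal morphisms between any two objects;
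4. $E$ is bijective on the vertical morphisms between any two objects, and on the squares with any given boundary.

**Proposition 2.3.** *In $\mathsf T$, a cover $p:S\to\mathrm{ob}\,\mathbb D$ and a cover $r:T\to\sum_{s,s':S}(ps\nrightarrow ps')$ determine a strict presentation of $\mathbb D$.*

*Proof.* This is the usual path construction [GP99], which needs no choice. Regard $T$ as the set of edges of a graph with vertex set $S$. The objects of $\mathbb S$ are the elements of $S$, and its vertical morphisms $s\to s'$ are those of $\mathbb D$ from $ps$ to $ps'$. Its horizontal morphisms are the paths in the graph, composed by concatenation.

Let $E$ send the empty path to an identity, and put $E(e\cdot l)=r(e)\odot E(l)$. The squares of $\mathbb S$ are the squares of $\mathbb D$ with the corresponding boundary.

By recursion on $l$, the left unitor and the associator give invertible squares $\varphi_{l,l'}:E(l)\odot E(l')\cong E(ll')$. Define horizontal composition of squares by composing in $\mathbb D$ and conjugating with $\varphi$. Induction on paths, using the pentagon and triangle laws, shows that $\varphi$ satisfies the associativity and unit equations of a strong functor. Together with the naturality of the associator and unitors, these equations make horizontal composition of squares strictly associative and unital. Interchange is inherited from $\mathbb D$. Condition 3 holds because $p$ and $r$ are surjective, and the other conditions hold by construction. ∎

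**Proposition 2.4.** *For no $j$ does $\mathsf T$ prove that every 1-type in $\mathcal U^0_1$ merely has a cover in $\mathcal U^j_0$. Hence it does not prove that univalent double categories have strict presentations.*

*Proof.* Let $K=K(\mathbb Z,2)$, and let $K^\triangleleft$ be $K$ with an initial object adjoined. The ∞-topos of functors from $K^\triangleleft$ to spaces models homotopy type theory with resizing [Shu19]. Let $X$ be empty at the initial object, and let it be the path fibration over $K$. Its fibres over $K$ are circles, so $X$ is a 1-type.

Global sections are computed by evaluation at the initial object, which preserves surjections. So if a cover of $X$ merely existed, there would be an actual set $S$ with a surjection onto $X$. Over the simply connected space $K$, the set $S$ is constant and nonempty. The path fibration would then have a section, although $K$ is not contractible.

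For the last claim, take the double category of commutative squares in the groupoid $X$. ∎

We therefore aim to extend a given model by a cover of $X$, without changing the meaning of any statement that we already have.

## 3 A Recap on Higher Topoi

We use the language of [Lur09]. We call 0-truncated objects *sets*, and write $\Sigma$, $\Pi$ and $=$ for composites, dependent products and diagonals. For a map $\eta$ over $Z$, these operations define a subobject $\mathsf{isEquiv}(\eta)\subseteq Z$. A map into $Z$ factors through it exactly when the pullback of $\eta$ along that map is an equivalence.

**Definition 3.1.** A **bounded topos** is a small locally cartesian closed ∞-category $\mathcal E$ such that

- every object is $n$-truncated for some $n$;
- there is a subobject classifier $\Omega$;
- there is a set $\mathbb N$ that is initial among objects equipped with a point and an endomorphism.

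A functor is **logical** if it preserves finite limits, dependent products, $\Omega$ and $\mathbb N$.

A map is a **surjection** if it factors through no proper subobject of its codomain. This is expressible with $\Pi$ and $\Omega$, so surjections are preserved by pullback and by logical functors. They are closed under composition.

A bounded topos has finite coproducts, which are disjoint and universal [FR21]. The sets in each slice form an elementary topos with a natural numbers object. Call $A\to\Gamma$ **finite** if it is a pullback of the family of finite cardinals $\mathsf{Fin}\to\mathbb N$. Finite maps over $\Gamma$ have decidable equality and are closed under sums. A monomorphism between two of them has a finite complement [Joh02, D5.2].

**Lemma 3.2** ([Lur17, 1.3.3.10])**.** *In an ∞-category with finite limits, a cosimplicial object with $n$-truncated terms has a limit. This limit is a partial totalization, and so is a finite limit of the terms.*

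**Definition 3.3.** A **universe** in $\mathcal E$ is a class $\mathcal U$ of maps such that

1. $\mathcal U$ is closed under pullbacks, composites, diagonals and dependent products;
2. $\mathcal U$ contains all monomorphisms, $\mathbb N\to1$ and $\Omega\to1$;
3. for each $n\geq 0$ there is an object $\mathcal U_n$ such that $\mathrm{Map}(\Gamma,\mathcal U_n)$ is naturally the space of $n$-truncated maps in $\mathcal U$ with codomain $\Gamma$.

A universe $\mathcal V$ is **above** $\mathcal U$ if it contains $\mathcal U$ and all the maps $\mathcal U_n\to 1$.

By condition 1, if $g$ and $gf$ lie in $\mathcal U$, then so does $f$. The maps in $\mathcal U$ over a fixed object are closed under finite limits.

A *model* is a contextual category with $1$, $\Sigma$, identity types and extensional $\Pi$-types. Morphisms of models preserve this structure strictly. We write $\mathrm{Cl}(M)$ for the ∞-categorical localization of a model at its equivalences.

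**Theorem 3.4** (Internal language theorem)**.**

1. *$\mathrm{Cl}(M)$ is locally cartesian closed. Every map into a context is equivalent to the projection from a type, and the type formers compute composites, diagonals and dependent products. A type has a term exactly when its projection has a section in $\mathrm{Cl}(M)$.*
2. *$\mathrm{Cl}$ induces an equivalence between the homotopy theory of models and that of small locally cartesian closed ∞-categories with structure-preserving functors.*

Part 1 is from [Kap17, KL18]. Part 2 was conjectured in [KL18]. It is proved by Cherradi [Che25] and, following Nguyen and Uemura [NU22], in [IL26, §5.6].

Models form a left semi-model category in which every object is fibrant and every model freely generated by type and term constants is cofibrant [KL18]. This gives the form in which we use the theorem.

**Corollary 3.5.** *Let $M$ be freely generated by constants, and let $G:\mathrm{Cl}(M)\to\mathcal F$ be a structure-preserving functor of small locally cartesian closed ∞-categories. There are a morphism of models $I:M\to N$ and an equivalence $\mathrm{Cl}(N)\simeq\mathcal F$ under which $\mathrm{Cl}(I)\simeq G$.*

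Let $\mathsf T[\Gamma]$ be $\mathsf T$ with the variables of $\Gamma$ added as constants. A univalent family classifies its pullbacks [GK17], and induction with propositional computation rules is equivalent to initiality [AGS17]. Hence $\mathrm{Cl}(\mathsf T[\Gamma])$ is a bounded topos, and the $i$-small families form a universe $\mathcal U^i$ above $\mathcal U^{i-1}$. Conversely, in any bounded topos, a universe satisfies the axioms of level $i$ as soon as it contains the classifiers and universal families of level $i-1$.

## 4 Tame Presheaves

In this section we construct the category of names and single out the presheaves on it that can be described inside the original topos.

Fix a bounded topos $\mathcal E$ and an object $X$. In Sections 4 and 5, **every universe is assumed to contain $X\to1$**.

**Definition 4.1.** A **family of names** over $\Gamma$ is a map $A\to\Gamma\times X$ whose first component is finite. Its second component is the *labelling*. With the monomorphisms over $\Gamma\times X$ as morphisms, these form an ∞-category $\mathbb F(\Gamma)$, contravariant in $\Gamma$ by pullback. The **category of names** $q:\mathcal C\to\mathcal E$ is the cartesian fibration classified by $\Gamma\mapsto\mathbb F(\Gamma)^{\mathrm{op}}$.

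An object of $\mathcal C$ is thus a pair $c=(\Gamma,A)$. A morphism $(\Delta,B)\to(\Gamma,A)$ consists of a map $u:\Delta\to\Gamma$ and a morphism $u^*A\to B$ in $\mathbb F(\Delta)$.

We write $c_\Delta=(\Delta,u^*A)\to c$ for the cartesian morphism over $u$. A morphism of the form $(\Gamma,A+D)\to(\Gamma,A)$ is an **extension**. Since finite complements exist, every morphism factors as an extension followed by a cartesian morphism. As in any cartesian fibration, for $d=(\Gamma',A')\to c$ we have

$$d\times_c c_\Delta\simeq d_{\Gamma'\times_\Gamma\Delta}.\tag{1}$$

The object $L=\sum_{k:\mathbb N}X^{\mathsf{Fin}\,k}$ of lists carries a family of names $A_L$, and every family of names is a pullback of it. So the functor
$$w:\mathcal E_{/L}\to\mathcal C,\qquad \Delta\mapsto (L,A_L)_\Delta$$
is essentially surjective. We write $y$ for Yoneda embeddings into presheaves of spaces.

**Definition 4.2.** Let $F\to G$ be a map of presheaves on $\mathcal C$. For $c=(\Gamma,A)$ and $x\in G(c)$, define a presheaf on $\mathcal E_{/\Gamma}$ by
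$$F_x(\Delta)=\mathrm{Map}_{/G}(y\,c_\Delta,\,F).$$
The map is **tame** if every $F_x$ is representable. It is **$\mathcal U$-small** if every $F_x$ is represented by a map in $\mathcal U$. A presheaf $F$ is tame if $F\to1$ is.

Both conditions are stable under base change, can be tested over representables, and are preserved by finite limits over a fixed base.

A presheaf $F$ is tame exactly when $w^*F$ is representable. We then write $|F|\to L$ for the representing object. Tame presheaves are truncated, and $|{-}|$ preserves finite limits.

If $G$ is tame, every element of $G$ is a cartesian restriction of the universal element of $G(w|G|)$. In that case $F\to G$ is tame exactly when $F$ is, and it is $\mathcal U$-small exactly when, in addition, $|F|\to|G|$ lies in $\mathcal U$.

**Lemma 4.3.** *For $c=(\Gamma,A)$, the presheaf $yc$ is tame, and $|yc|\to\Gamma$ lies in every universe.*

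*Proof.* For families of names $A$ and $B$ with labellings $\ell_A$ and $\ell_B$, the morphisms $A\to B$ are represented by
$$\mathsf{Inj}(A,B)=\sum_{f:A\to B\text{ injective}}\ \prod_{a:A}\big(\ell_B(fa)=\ell_A(a)\big).$$
Hence $|yc|$ is the total object of $\mathsf{Inj}(A,A_L)$ over $\Gamma\times L$. Over $\Gamma$, it is built from $\mathbb N$, $X$ and finite maps by the operations under which universes are closed. ∎

**Lemma 4.4.** *Every tame presheaf $G$ is the colimit of a simplicial object of representables $y d_m$, where $d_m=(\Gamma_m,A_m)$ and $\Gamma_0=|G|$. For each $m$, some composite of face maps $\Gamma_m\to\Gamma_0$ lies in every universe.*

*Proof.* The functor $w^*$ is conservative and preserves colimits. Its left adjoint $w_!$ sends $y\Delta$ to $y(w\Delta)$. The bar construction $(w_!w^*)^{\bullet+1}G\to G$ splits after applying $w^*$, so it is a colimit diagram.

For tame $H$ we have $w_!w^*H=y(w|H|)$, which is again tame by Lemma 4.3. By induction, all terms are representable, with $\Gamma_0=|G|$ and $\Gamma_{m+1}=|yd_m|$. The face map $\Gamma_{m+1}\to\Gamma_m$ given by the counit lies in every universe by Lemma 4.3. ∎

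**Proposition 4.5.** *If $F\to G$ and $G\to H$ are tame, then so is the dependent product $\Pi_GF\to H$. If both are $\mathcal U$-small, then so is the dependent product.*

*Proof.* After base change, it suffices to treat $H=yc$ with $c=(\Gamma,A)$, and to represent $(\Pi_GF)_{\mathrm{id}}$. Now $F$ and $G$ are tame, so $F\to G$ is $n$-truncated for some $n$.

Resolve $G$ as in Lemma 4.4, and let $x_m\in G(d_m)$ be the structure maps. Colimits of presheaves are universal, so by (1)
$$
\begin{aligned}
(\Pi_GF)_{\mathrm{id}}(\Delta)&\simeq\mathrm{Map}_{/G}\big(G\times_{yc}y\,c_\Delta,\ F\big)\\
&\simeq\lim_m\ F_{x_m}(\Gamma_m\times_\Gamma\Delta)\\
&\simeq\lim_m\ \mathrm{Map}_{/\Gamma}\big(\Delta,\ \Pi_{\Gamma_m\to\Gamma}F_{x_m}\big),
\end{aligned}
$$
naturally in $\Delta$. This is the limit of a cosimplicial object of $n$-truncated representables. By Lemma 3.2 it is a finite limit, hence representable.

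In the small case, $\Gamma_m\to|G|\to|yc|\to\Gamma$ is a composite of maps in $\mathcal U$. So each term lies in $\mathcal U$, and so does the finite limit. ∎

## 5 The Generic Cover

In this section we construct the extension $\mathcal E'$. We first impose a sheaf condition, which says that adding fresh names has no observable effect. We then identify $\mathcal E$ with the constant sheaves, construct the cover, and finally construct the universes.

**Definition 5.1.** A sieve on an object of $\mathcal C$ is **covering** if it contains an extension. We write $\mathcal E'$ for the ∞-category of tame sheaves.

This is a Grothendieck topology. Identities are extensions and extensions compose, which gives the axioms of maximality and transitivity. For stability, take a morphism $(\Delta,B)\to(\Gamma,A)$ over $u$. Its composite with the extension $(\Delta,B+u^*D)\to(\Delta,B)$ factors through $(\Gamma,A+D)$.

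Call a map of presheaves **local** if it is right orthogonal to all covering sieves. A map into a sheaf is local exactly when its domain is a sheaf. Sheafification is left exact [Lur09, 6.2.2.7], so dependent products of local maps are local. Proposition 4.5 therefore gives the first layer.

**Proposition 5.2.** *The ∞-category $\mathcal E'$ is locally cartesian closed and all its objects are truncated. Its finite limits and dependent products are computed in presheaves.*

### 5.1 Constant Sheaves and Names

For $Y\in\mathcal E$, put $\iota Y=y(Y,\emptyset)$. Its value at $(\Gamma,A)$ is $\mathrm{Map}(\Gamma,Y)$, so $\iota Y=q^*yY$ and $|\iota Y|=L\times Y$.

**Lemma 5.3.** *The presheaf $\iota Y$ is a sheaf.*

*Proof.* Let $R$ be a sieve on $c=(\Gamma,A)$ that contains the extension by $D$. It suffices to show that $q_!R\to q_!yc=y\Gamma$ is an equivalence.

Because $q$ is a cartesian fibration, $q_!$ is computed by colimits over the fibres:
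$$(q_!R)(\Delta)=\operatorname*{colim}_{B\in\mathbb F(\Delta)}R(\Delta,B).$$
The fibre of this space over $u:\Delta\to\Gamma$ is the classifying space of a full subcategory $R_u\subseteq\mathbb F(\Delta)_{u^*A/}$. It consists of those $B$ for which $(\Delta,B)\to c$ lies in $R$.

The endofunctor $B\mapsto B+u^*D$ of $\mathbb F(\Delta)_{u^*A/}$ lands in $R_u$, and it receives a natural transformation from the identity. On classifying spaces it is therefore a homotopy inverse to the inclusion of $R_u$. The coslice has an initial object, so $R_u$ is weakly contractible. ∎

**Proposition 5.4.** *The ∞-category $\mathcal E'$ is a bounded topos, and $\iota:\mathcal E\to\mathcal E'$ is fully faithful and logical.*

*Proof.* The functor $Y\mapsto(Y,\emptyset)$ is fully faithful, hence so is $\iota$. It preserves finite limits because $y$ and $q^*$ do.

*Dependent products.* Let $W\to Y\to Z$ be maps in $\mathcal E$, let $c=(\Gamma,A)$, and take a map $yc\to\iota Z$. By (1), $yc\times_{\iota Z}\iota Y\simeq y\,c_{\Gamma\times_ZY}$. Thus
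$$\mathrm{Map}_{/\iota Z}(yc,\Pi_{\iota Y}\iota W)\simeq\mathrm{Map}_{/Y}(\Gamma\times_ZY,W)\simeq\mathrm{Map}_{/\iota Z}(yc,\iota\,\Pi_YW).$$

*Subobjects.* Let $F\to G$ be a monomorphism in $\mathcal E'$. For $c=(\Gamma,A)$ and $x\in G(c)$, the presheaf $F_x$ is represented by a subobject $\chi(x)\subseteq\Gamma$. By definition, $\chi$ commutes with restriction along cartesian morphisms.

It also commutes with restriction along an extension $d\to c$. Each $d_\Delta\to c_\Delta$ generates a covering sieve, and $F\to G$ is local. So the restriction of $x$ to $d_\Delta$ lies in $F$ exactly when its restriction to $c_\Delta$ does.

Since $\iota\Omega$ takes values in sets, these equations make $\chi$ a map $G\to\iota\Omega$. The pullback of $\iota(\mathsf{true})$ along $\chi$ is $F$. Any map with this property must send $x$ to the subobject representing $F_x$, so $\chi$ is unique.

*Natural numbers.* For $F\in\mathcal E'$, tameness gives an object $F_\flat$ representing $Y\mapsto F(Y,\emptyset)$. Thus $(-)_\flat$ is right adjoint to $\iota$. Both functors preserve $1$, so the adjunction lifts to objects equipped with a point and an endomorphism. The left adjoint preserves the initial such object. ∎

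Regard $X$ as a family over $X$ consisting of a single name, labelled by the identity map. Put $S=y(X,X)$, and let $p:S\to\iota X$ come from the extension $(X,X)\to(X,\emptyset)$.

**Proposition 5.5.** *The map $p:S\to\iota X$ is a cover in $\mathcal E'$.*

*Proof.* A morphism $(\Gamma,A)\to(X,X)$ consists of a map $u:\Gamma\to X$, a section $a$ of $A\to\Gamma$, and an identification $\ell_A\circ a=u$. Such a section is automatically monic, and the first and last data together form a contractible space. Hence
$$S(\Gamma,A)\simeq\mathrm{Map}_{/\Gamma}(\Gamma,A).$$
This is a set, whatever the truncation level of $X$. Moreover $S$ is tame, with $|S|=A_L$.

*$S$ is a sheaf.* Restriction along an extension is injective. Take a matching family on a sieve containing the extension by $D$, and let $a$ be its value there, a section of $A+D$. The two inclusions $A+D\to A+D+D$ agree on $A$, so they send $a$ to the same section. Since sums are disjoint, $a$ lands in $A$. This section of $A$ restricts to the given value along every morphism in the sieve: by stability this holds after a further extension, and restriction along that extension is injective.

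*Equality is decidable.* The classifying map $S\times S\to\iota\Omega$ of the diagonal sends two sections of $A$ to their equalizer, which is a complemented subobject of $\Gamma$. So it factors through the image under $\iota$ of the object of decidable propositions. As $\iota$ is logical, this is the object of decidable propositions of $\mathcal E'$.

*$p$ is surjective.* By Proposition 5.4, every subobject of $\iota X$ has the form $\iota X'$ with $X'\subseteq X$. If $p$ factors through $\iota X'$, then the identity of $X$ factors through $X'$. ∎

### 5.2 Universes

Let $\mathcal U$ be a universe in $\mathcal E$, and let $\mathcal U'$ be the class of $\mathcal U$-small maps in $\mathcal E'$. It contains $S\to1$ and $\iota f$ for every $f\in\mathcal U$. By Section 4, it satisfies conditions 1 and 2 of Definition 3.3. It remains to construct the classifiers.

Let $\mathcal P_n(c)$ be the space of $n$-truncated $\mathcal U$-small maps of presheaves into $yc$. By descent for presheaves, $\mathcal P_n$ classifies such maps over an arbitrary base.

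**Lemma 5.6.** *The presheaf $\mathcal P_n$ is tame. If $\mathcal V$ is above $\mathcal U$, then $\mathcal P_n\to1$ is $\mathcal V$-small.*

*Proof.* Fix $c=(\Gamma,A)$. We must represent $\Delta\mapsto\mathcal P_n(c_\Delta)$ on $\mathcal E_{/\Gamma}$. For $u:\Delta\to\Gamma$, put $\mathbb A(\Delta)=\mathbb F(\Delta)_{u^*A/}$. Let $\mathbb B(\Delta)\subseteq\mathcal E_{/\Delta}$ be the full subcategory of $n$-truncated maps in $\mathcal U$.

The cartesian fibration $\mathcal C_{/c}\to\mathcal E_{/\Gamma}$ is classified by $\mathbb A^{\mathrm{op}}$. By the lax colimit formula for the Grothendieck construction [GHN17, Theorem 7.4], presheaves $F$ over $yc$ correspond to natural transformations $\mathbb A\to\mathrm{Psh}(\mathcal E_{/-})$. The transformation sends $B\in\mathbb A(\Delta)$ to $F_x$, where $x$ is the morphism $(\Delta,B)\to c$. So the $n$-truncated $\mathcal U$-small maps correspond to the transformations $\mathbb A\to\mathbb B$.

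The same holds over every $\Delta$. Writing $\mathbb A_\bullet$ and $\mathbb B_\bullet$ for the associated complete Segal objects in $\mathrm{Psh}(\mathcal E_{/\Gamma})$, the presheaf to be represented is therefore the end
$$\int_{[m]}\mathbb B_m^{\,\mathbb A_m}.$$

Each $\mathbb B_m$ is represented by the $(n+1)$-truncated object
$$\Gamma\times\sum_{Y_0,\dots,Y_m:\,\mathcal U_n}(Y_0\to Y_1)\times\dots\times(Y_{m-1}\to Y_m).$$

We replace $\mathbb A_\bullet$ by a representable simplicial object. Let $\mathbb A'_0=y(\Gamma\times L)$, and map it to $\mathbb A_0$ by $D\mapsto A+D$. This is objectwise surjective on components. Put
$$\mathbb A'_m=\mathbb A_m\times_{\mathbb A_0^{m+1}}(\mathbb A'_0)^{m+1}.$$
This presheaf consists of lists $D_0,\dots,D_m$ and morphisms $A+D_{i-1}\to A+D_i$ under $A$. It is represented by a map in $\mathcal U$, built from $L$ and the objects $\mathsf{Inj}$ by finite limits. Objectwise, $\mathbb A'_\bullet\to\mathbb A_\bullet$ is a fully faithful and essentially surjective map of Segal spaces. Since $\mathbb B_\bullet$ is complete, replacing $\mathbb A_\bullet$ by $\mathbb A'_\bullet$ does not change the end [Rez01].

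The mapping spaces of $\mathbb B(\Delta)$ are $n$-truncated. So for $m\ge n+3$, the boundary of an $m$-simplex in it has a contractible space of fillers. Thus $\mathbb B_\bullet$ is $(n+2)$-coskeletal, and the end may be taken over the ordinals $[0],\dots,[n+2]$.

These ordinals form a category with finitely many morphisms. The end is therefore the limit of a cosimplicial object whose terms are finite products of exponentials $\mathbb B_j^{\,\mathbb A'_i}$. These are $(n+1)$-truncated and are represented by maps that lie in any $\mathcal V$ above $\mathcal U$. Lemma 3.2 finishes the proof. ∎

To impose locality we use a single generic covering sieve. Let $A$ and $D$ be the two pullbacks of $A_L$ to $L\times L$, and let $\rho:(L\times L,A+D)\to(L\times L,A)$ be the extension. Put $Q=y(L\times L,A)$, and let $R\subseteq Q$ be the image of $y\rho$.

Every extension is a pullback of $\rho$, so every covering sieve contains a base change of $R\to Q$. Conversely, every base change of $R\to Q$ to a representable is a covering sieve.

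**Lemma 5.7.**

1. *A map is local exactly when it is right orthogonal to all base changes of $R\to Q$. It suffices to test the base changes to representables.*
2. *If $m:R'\to Z$ is a base change of $R\to Q$, then $\Pi_m$ preserves $n$-truncated $\mathcal U$-small maps.*

*Proof.* (1) An arbitrary base change is a colimit of base changes to representables, and those are covering sieves. This proves one direction and the last sentence. For the other direction, let $R'\subseteq R''\subseteq yc$, where $R'$ is a base change of $R$. Then $R'\to R''$ is also a base change of $R\to Q$. Orthogonality to $R'\to R''$ and to $R'\to yc$ gives orthogonality to $R''\to yc$.

(2) The map $y\rho$ is $\mathcal U$-small, by Lemma 4.3 and cancellation. The object $R'$ is the colimit of the Čech nerve $C_\bullet$ of a base change of $y\rho$, and each $C_j\to Z$ is $\mathcal U$-small. Hence
$$\Pi_mF\simeq\lim_j\ \Pi_{C_j\to Z}(C_j\times_{R'}F).$$
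Now apply Proposition 4.5 and Lemma 3.2. ∎

Locality is stable under base change and can be tested over representables. So the local maps are classified by a subpresheaf $\mathcal U'_n\subseteq\mathcal P_n$.

**Proposition 5.8.** *The presheaf $\mathcal U'_n$ is a tame sheaf, and it classifies the $n$-truncated maps in $\mathcal U'$. If $\mathcal V$ is above $\mathcal U$, then $\mathcal U'_n\to1$ lies in $\mathcal V'$.*

*Proof.* Let $F\to\mathcal P_n$ be the universal map, and let $m:\mathcal P_n\times R\to\mathcal P_n\times Q$ be the inclusion. By Lemmas 5.6 and 5.7(2), the unit
$$\eta:F\times Q\to\Pi_m\,m^*(F\times Q)$$
is a map of tame presheaves over $\mathcal P_n\times Q$. By Lemma 5.7(1), the map classified by $G\to\mathcal P_n$ is local exactly when $\eta$ becomes an equivalence over $G\times Q$. So $\mathcal U'_n=\Pi_Q\,\mathsf{isEquiv}(\eta)$, which is tame by Proposition 4.5. Universes contain all monomorphisms, so Lemma 5.6 gives the claim about $\mathcal V$.

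Now let $m:R'\to yc$ be a base change of $R\to Q$. Since $m$ is monic, $m^*\Pi_m\simeq\mathrm{id}$. For a local map $F\to yc$, the unit $F\to\Pi_mm^*F$ is an equivalence by Lemma 5.7(1). Both $m^*$ and $\Pi_m$ preserve local, $n$-truncated, $\mathcal U$-small maps. Hence $\mathrm{Map}(yc,\mathcal U'_n)\to\mathrm{Map}(R',\mathcal U'_n)$ is an equivalence, and $\mathcal U'_n$ is a sheaf by Lemma 5.7(1).

Finally, the domain of a local $\mathcal U$-small map into a tame sheaf is a tame sheaf. So over objects of $\mathcal E'$, the maps classified by $\mathcal U'_n$ are exactly the $n$-truncated maps in $\mathcal U'$. ∎

Together, the layers give the following.

**Theorem 5.9** (Generic cover)**.** *For every bounded topos $\mathcal E$ and object $X$, there is a fully faithful logical functor $\iota:\mathcal E\to\mathcal E'$ to a bounded topos in which $\iota X$ has a cover $S$.*

*Each universe $\mathcal U$ containing $X\to1$ determines a universe $\mathcal U'$ in $\mathcal E'$ that contains $S\to1$ and the image of $\mathcal U$. If $\mathcal V$ is above $\mathcal U$, then $\mathcal V'$ is above $\mathcal U'$.*

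**Remark 5.10.** Up to Proposition 5.5, boundedness of $\mathcal E$ was needed only to form the limit in Proposition 4.5. So the first part of the theorem also holds without any truncation, if $\mathcal E$ has countable limits.

## 6 Eliminating Covers

We now return to type theory. The lower universes are carried over unchanged, and the higher ones are enlarged to contain the names.

**Theorem 6.1** (Cover rule)**.** *Let $\Gamma$ be a context and let $X$ and $P$ be types in $\Gamma$, all of level $k$. Suppose that $\mathsf T$ has a term of $P$ in the extension of $\Gamma$ by a cover $p:S\to X$ with $S:\mathcal U^{k+1}_0$. Then $\mathsf T$ has a term of $P$ in context $\Gamma$.*

*Proof.* Call the given term $t$, and let $\mathcal E=\mathrm{Cl}(\mathsf T[\Gamma])$. The type $X$ is $(k+1)$-small. Theorem 5.9 gives $\iota:\mathcal E\to\mathcal E'$, a cover of $\iota X$, and universes $(\mathcal U^i)'$ for all $i>k$.

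Apply Corollary 3.5 to the composite
$$\mathrm{Cl}(\mathsf T_k[\Gamma])\to\mathcal E\xrightarrow{\ \iota\ }\mathcal E'.$$
We obtain a morphism of models $I:\mathsf T_k[\Gamma]\to N$ with $\mathrm{Cl}(N)\simeq\mathcal E'$. It sends each type of level $k$ to its image under $\iota$, up to equivalence.

The model $\mathsf T[\Gamma]$ is freely generated over $\mathsf T_k[\Gamma]$ by the constants of level $i>k$. We extend $I$ to these one at a time. Interpret $\mathcal U^i_n$ and its family by types presenting the classifier $(\mathcal U^i)'_n$ and its universal map.

The axioms of level $i$ then hold in $\mathcal E'$. Indeed, $(\mathcal U^i)'$ is a universe, and $\iota\mathbb N$ and $\iota\Omega$ are the natural numbers and the subobject classifier of $\mathcal E'$. For $i>k+1$, the universe $(\mathcal U^i)'$ is above $(\mathcal U^{i-1})'$. For $i=k+1$, the classifiers and families of level $k$ are images under $\iota$ of maps in $\mathcal U^{k+1}$, so they lie in $(\mathcal U^{k+1})'$. By Theorem 3.4(1), each axiom can therefore be interpreted by a term of $N$.

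The generic cover lies in $(\mathcal U^{k+1})'$, so it provides terms of $N$ for all the additional variables of $t$. Substituting them into $I(t)$ gives a term of $I(P)$, and hence a map $1\to\iota P$ in $\mathcal E'$. Since $\iota$ is fully faithful, there is a map $1\to P$ in $\mathcal E$. By Theorem 3.4(1), $P$ has a term in $\mathsf T[\Gamma]$. ∎

**Theorem 6.2** (Strictification rule)**.** *Let $\Gamma$ be a context of level $k$ containing a univalent double category $\mathbb D$, and let $P$ be a type of level $k$ in $\Gamma$. The following are equivalent.*

1. *$P$ has a term in context $\Gamma$.*
2. *$P$ has a term in the extension of $\Gamma$ by a $(k+2)$-small strict presentation of $\mathbb D$.*

*Proof.* Weakening shows that 1 implies 2. Assume 2. By Proposition 2.3, $P$ has a term in the extension of $\Gamma$ by a cover $S:\mathcal U_0^{k+1}$ of the objects and a cover $T:\mathcal U_0^{k+2}$ of $\sum_{s,s'}(ps\nrightarrow ps')$. The context up to and including the first cover has level $k+1$, and so does this sum. Theorem 6.1 at level $k+1$ removes the second cover. At level $k$ it then removes the first. ∎

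**Remark 6.3.** The restriction on levels cannot be dropped. If $P$ could mention $\mathcal U^{k+1}_0$, we could take $P$ to say that $X$ has a cover there, contradicting Proposition 2.4. So the two rules are admissible but not derivable. Placing the presentation in a larger universe costs nothing when the theorem applied to it is universe polymorphic.

## 7 Examples

In each example, the rule supplies a set-based structure. As in set-based mathematics, it remains part of the proof to carry hypotheses and conclusion along the map to the given structure.

**Example 7.1** (Categories and bicategories)**.** A cover of the objects of a univalent category gives a category with a set of objects, together with a surjective and fully faithful functor to the original one.

A cover of the objects of a univalent bicategory [AFMVW21] gives a bicategory with a set of objects. This is a double category whose vertical morphisms are identities, so Proposition 2.3 applies. We may thus assume that a univalent bicategory receives a weak biequivalence from a strict 2-category whose cells form sets. The one-object case gives Mac Lane's strictification of monoidal categories.

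**Example 7.2** (Profunctors)**.** Univalent categories, functors and profunctors do not form a double category in the sense of Section 2, because functors do not form a set [WRAN23]. Cover the 2-type of $k$-small univalent categories by $S$, and then cover $\sum_{s,s'}\mathrm{Fun}(ps,ps')$. The free category on the resulting graph has a pseudofunctor to categories, given by composing labels.

With this free category as vertical category, profunctors and their natural transformations do form a double category. Proposition 2.3 does not use univalence, so one more cover makes it strict. Formal category theory in this strict double category may therefore be used to prove statements about univalent categories.

**Example 7.3** (General structures)**.** Consider a structure with a finite list of truncated sorts, each depending on elements of earlier ones, as in [Mak95, ANST21]. Treat the sorts in order. Once the earlier sorts have been replaced by sets, the boundaries $b$ of the next sort $K$ form a set. A cover of $\sum_bK(b)$ is then a family of sets surjecting onto the $K(b)$.

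The result is a set-based structure with a map to the given one that is surjective on every sort over every boundary. By Theorem 6.1, such a map may be assumed. This applies, for instance, to double bicategories.

**Example 7.4** (Sets cover)**.** Cover $\mathcal U^k_n$ by $(S,p)$, and cover $\sum_{s:S}ps$ by $T$. Every $A:\mathcal U^k_n$ is merely some $ps$, and the fibre of $T$ over $s$ then covers $A$. So the axiom that every $k$-small $n$-type merely has a $(k+2)$-small cover is conservative for statements of level $k$.

## 8 Stacks on an Elementary Topos

In this section we iterate Theorem 5.9 and show that the result is described by its sets. We first check that surjections are effective.

**Lemma 8.1.** *Let $f:A\to B$ be a surjection in a bounded topos, with Čech nerve $C_\bullet$. For every $Y$, we have $\mathrm{Map}(B,Y)\simeq\lim_j\mathrm{Map}(C_j,Y)$.*

*Proof.* By Lemma 3.2, the object $Z=\lim_j\Pi_{C_j\to B}(C_j\times Y)$ exists over $B$ and is a finite limit. The canonical map $\eta:B\times Y\to Z$ becomes an equivalence after pullback along $f$, since the Čech nerve then splits. So $f$ factors through $\mathsf{isEquiv}(\eta)$, which is therefore all of $B$. Now take sections over $B$. ∎

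**Theorem 8.2.** *Every bounded topos $\mathcal E$ admits a fully faithful logical functor to a bounded topos $\mathcal F$ in which every object has a cover.*

*Let $\mathcal F_0$ be the elementary 1-topos of sets in $\mathcal F$, where a sieve is covering if it contains an epimorphism. The restricted Yoneda functor $\nu:\mathcal F\to\mathrm{Sh}(\mathcal F_0)$ into sheaves of spaces is fully faithful. It preserves finite limits, dependent products and surjections.*

*Proof.* The colimit of a chain of fully faithful logical functors is a bounded topos, and the inclusions into it are fully faithful and logical. Indeed, each instance of a universal property involves finitely many objects, and these lie in a single stage. Applying Theorem 5.9 transfinitely, we cover every object of $\mathcal E$. Repeating this $\omega$ times gives $\mathcal F$, since logical functors preserve covers.

The epimorphisms of $\mathcal F_0$ are its surjections. So $\nu Y$ is a sheaf by Lemma 8.1 and the argument of Lemma 5.7(1). The functor $\nu$ preserves finite limits. If $A\to B$ is a surjection and $T\to B$ is a map from a set, then a cover of $T\times_BA$ surjects onto $T$. Hence $\nu A\to\nu B$ is an effective epimorphism.

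We prove that $\mathrm{Map}(A,Y)\to\mathrm{Map}(\nu A,\nu Y)$ is an equivalence by induction on the truncation level $n$ of $A$. For $n=0$, this is the Yoneda lemma. For $n\geq 1$, choose a cover $S\to A$ with Čech nerve $C_\bullet$. Each $C_j\to S^{j+1}$ is $(n-1)$-truncated, and therefore so is $C_j$. Since $\nu A$ is the colimit of $\nu C_\bullet$, the induction hypothesis and Lemma 8.1 give
$$\mathrm{Map}(\nu A,\nu Y)\simeq\lim_j\mathrm{Map}(\nu C_j,\nu Y)\simeq\lim_j\mathrm{Map}(C_j,Y)\simeq\mathrm{Map}(A,Y).$$

Finally, take maps $W\to Y\to Z$ and a set $T\to Z$. By full faithfulness, the sections over $T$ of both $\nu\,\Pi_YW$ and $\Pi_{\nu Y}\nu W$ form the space $\mathrm{Map}_{/Y}(T\times_ZY,W)$. So $\nu$ preserves dependent products. ∎

Applied to $\mathrm{Cl}(\mathsf T[\Gamma])$, this is a completeness theorem. There is one interpretation of $\mathsf T[\Gamma]$ in stacks on an elementary 1-topos under which a closed type has a global section only if it has a term. In it, a 1-type $X$ is presented by the ordinary internal groupoid $S\times_XS\rightrightarrows S$.

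## 9 Conclusion

We have shown that covering types by sets is an admissible method of proof in truncated univalent foundations. It follows that strictification is admissible for univalent categories, bicategories and double categories. The univalence principle says that univalent statements are invariant. Our theorem adds that, within this theory, passing through a set-based presentation proves no further univalent statements.

Two restrictions remain. We use resizing to obtain existential quantifiers and quotients in the extension, and a predicative version would have to show that sheafification preserves tameness. We use truncation to make the limits in Proposition 4.5 and Lemma 5.6 finite. We do not decide whether the cover rule remains admissible for untruncated types.
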